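\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Om{\Omega}
\def\om{\omega}
\def\l{\lambda}
\def\g{\gamma}
\def\d{\delta}
\def\p{\partial}
\def\iu{\mathrm{i}}
\def\H{\mathcal{H}}
\def\q{\mathfrak{q}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\cV{\mathcal{V}}
\def\cA{\mathcal{A}}
\def\ess{\sigma_e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title{\textbf{Waveguide with non-periodically alternating Dirichlet and Robin conditions: gaps and localization at all energies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Laplacian in a planar strip, on one side of which the Dirichlet and a Robin condition alternate. The alternation is arbitrary, except that the lengths of the segments are bounded above and below. We prove that any finite set of energies can be removed from the spectrum by an arbitrarily small displacement of the points where the boundary condition changes. Independent random displacements, however small, produce spectral and dynamical localization at all energies. For a generic alternation the essential spectrum is a Cantor set, and the eigenfunctions of the isolated eigenvalues form a basis. No periodicity or ergodicity is assumed, and the number of propagating modes is not restricted.
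\end{abstract}

\section{Introduction}

This paper is devoted to the spectrum of the Laplacian in a straight strip, on one side of which the Dirichlet condition alternates with a Robin one. Borisov and Cardone \cite{BC} introduced the model for a periodic alternation of Dirichlet and Neumann conditions on a small scale $\varepsilon$. Borisov, Bunoiu and Cardone continued its study in \cite{BBC1}. In \cite{BBC} they passed to non-periodic alternations and proved norm resolvent convergence to a homogenized operator as $\varepsilon\to0$.

Resolvent convergence locates the spectrum up to a small error, but it detects neither the spectral type nor narrow gaps. The finer spectral analysis in \cite{BBC} is confined to periodic alternations, the non-periodic case being set aside as potentially very complicated. The main open problem posed there is whether gaps exist and whether their number is finite. For the periodic model the authors conjectured that there are no gaps, as for the homogenized operator. Borisov \cite{Bo18} later proved this below an energy of order $\varepsilon^{-6}$; see also \cite{Bo19} for bounded periodic perturbations of the Dirichlet strip.

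We determine the spectral type for generic and for random non-periodic alternations, for each fixed $\varepsilon$ and at all energies. The answer is the opposite of what homogenization suggests. Starting from an arbitrary alternation, one can open a gap at any energy by an arbitrarily small displacement of the endpoints of the segments. Generically the gaps are dense and there is no continuous spectrum. Random displacements localize all the states.

Random waveguides have been studied near the bottom of the spectrum, where Lifshitz tails are available. We mention \cite{KS}, \cite{BV} for random geometry, \cite{Na} for Lifshitz tails under random alternation of Dirichlet and Neumann conditions, and the recent proof \cite{ACNT} of localization near the bottom for random Robin coefficients. Much more is known for lattice operators. For discrete strips see \cite{KLS}, \cite{Go}, and for non-stationary potentials on $\Z$ see \cite{KuS}, \cite{GK}. Avila and Damanik \cite{AD} have recently shown that a generic potential in $\ell^\infty(\Z)$ produces pure point spectrum and a Cantor essential spectrum. These lattice problems have transfer matrices of a fixed finite size, and the potential can be varied at every site. In the waveguide there are infinitely many transversal modes, the Cauchy problem is ill-posed, and the number of propagating modes grows with the energy. Against all these modes we have just one real parameter per segment.

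The core of the paper is a deterministic statement: every long enough piece of the waveguide contains a part which can be made almost opaque by small displacements. Its proof has three steps. A weighted estimate, valid for all alternations, shows that the scattering operators of all pieces lie in one compact set. Ramsey's theorem then turns an arbitrary alternation into a periodic one, as far as scattering at the given energy is concerned. Finally, we take a limiting scatterer with the least possible number of transmitted modes and show that this number is zero.

Several ideas are borrowed. The weighted estimate uses complex quasimomenta in the manner of Thomas \cite{Th}. The formula for the variation of an endpoint is the energy release formula of fracture mechanics. The last step above is a non-compactness argument in the spirit of Furstenberg \cite{Fu}. Fractional moments of the Green function come from \cite{AM}, and we pass from them to localization as Elgart, Tautenhahn and Veseli\'c did in \cite{ETV}. The statement of Theorem~\ref{th3}, including the idea that the essential spectrum carries no spectral weight, is modelled on \cite{AD}.

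The next section contains the setting, the results and their discussion. Scattering operators are introduced in the third section, and their dependence on one endpoint is studied in the fourth. Opaque pieces are constructed in the fifth section. The sixth section deals with localization, and the seventh with gaps and generic alternations.

\section{Formulation of the problem and the main results}

Let $\Om:=\{x=(x_1,x_2): 0<x_2<\pi\}$, let $\Gamma_-$ and $\Gamma_+$ be its lower and upper boundary, and let $b$ be a real constant. An \emph{alternation} is a sequence $\om=(\alpha_j,\beta_j)_{j\in\Z}$ with the following property.
\begin{enumerate}
\item[(A1)] There is $\ell\in(0,1)$ such that for all $j$
\[
\ell\leqslant\beta_j-\alpha_j\leqslant\ell^{-1},\qquad \ell\leqslant\alpha_{j+1}-\beta_j\leqslant\ell^{-1}.
\]
\end{enumerate}
The segments $(\alpha_j,\beta_j)\times\{0\}$ are called \emph{windows}, and their endpoints \emph{junctions}. The operator $\H_\om$ is $-\Delta$ in $L_2(\Om)$ with the condition $(-\p_2+b)u=0$ on the windows and the Dirichlet condition on the rest of $\p\Om$. It is defined by the closed form
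\[
\|\nabla u\|_{L_2(\Om)}^2+b\|u\|_{L_2(\Gamma_-)}^2
\]
on the functions in $W_2^1(\Om)$ which vanish on $\p\Om$ outside the windows. We write $\sigma(\cdot)$ and $\ess(\cdot)$ for the spectrum and the essential spectrum.

We shall move only the right ends of the windows. Given $\d\in(0,\ell/4]$ and a sequence $t=(t_j)$ with $|t_j|\leqslant\d$, put
\[
\om(t):=(\alpha_j,\beta_j+t_j)_{j\in\Z}.
\]

\begin{theorem}\label{th1}
Suppose (A1). For any $\d\in(0,\ell/4]$ and any real numbers $\l_1,\dots,\l_k$ there is a sequence $t$ with $|t_j|\leqslant\d$ such that
\[
\dist\big(\l_i,\sigma(\H_{\om(t)})\big)\geqslant g,\qquad i=1,\dots,k.
\]
The constant $g>0$ depends only on $b$, $\ell$, $\d$ and $\l_1,\dots,\l_k$. If $\om$ is periodic, then $t$ can be chosen periodic.
\end{theorem}

In the second result the displacements are random.
\begin{enumerate}
\item[(A2)] The $t_j$ are independent random variables with values in $[-\d,\d]$. Their densities lie between $c_0$ and $c_0^{-1}$ on this interval, where $c_0>0$ is independent of $j$.
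\end{enumerate}
Let $z_j:=(\beta_{j-1}+\alpha_j)/2$. The rectangle $(z_j,z_{j+1})\times(0,\pi)$ is called the $j$-th \emph{cell}, and $\chi_j$ is its indicator function. By $P_J(\cdot)$ we denote the spectral projector of a set $J$.

\begin{theorem}\label{th2}
Suppose (A1), (A2). Then almost surely $\H_{\om(t)}$ has pure point spectrum, and all its eigenfunctions decay exponentially. For each bounded interval $J$,
\begin{equation}\label{2.1}
\E\,\sup_{\tau\in\R}\big\|\chi_n e^{-\iu\tau\H_{\om(t)}}P_J(\H_{\om(t)})\chi_m\big\|\leqslant Ce^{-c|n-m|},\qquad n,m\in\Z,
\end{equation}
where $C,c>0$ depend only on $b$, $\ell$, $\d$, $c_0$ and $J$.
\end{theorem}

Let $\cA$ be the set of all alternations with the uniform metric
\[
\min\Big\{1,\ \sup_j\big(|\alpha_j-\alpha_j'|+|\beta_j-\beta_j'|\big)\Big\}.
\]
It is an open subset of a complete metric space, so Baire's theorem applies to it.

\begin{theorem}\label{th3}
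For all $\om$ in a dense $G_\d$ subset of $\cA$ the following holds.
\begin{enumerate}
\item The spectrum of $\H_\om$ is nowhere dense, and $\ess(\H_\om)$ is a Cantor set, that is, a non-empty perfect nowhere dense set.
\item The eigenfunctions of the discrete spectrum form a basis of $L_2(\Om)$, and they decay exponentially. In particular, the spectrum is pure point.
\end{enumerate}
\end{theorem}

Let us relate these theorems to \cite{BBC}. Fix $K>0$, let $2\eta=e^{-1/(K\varepsilon)}$, and take the Dirichlet segments of length $2\varepsilon\eta$ centred at the points $\varepsilon\pi j$. Move the junctions in any way by at most $\varepsilon\eta/4$. The hypotheses of \cite[Th.~2.1]{BBC} then hold, with $2\eta$ in place of $\eta$. So, as $\varepsilon\to0$, the operators converge in the norm resolvent sense to the Laplacian with a constant Robin coefficient, whose spectrum is an absolutely continuous half-line. Yet by Theorem~\ref{th3} the displacements can be chosen so that, for every $\varepsilon$, the operator has no continuous spectrum and every interval meets its resolvent set. Thus in the non-periodic class of \cite{BBC} both the absence of gaps and the finiteness of their number fail generically.

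We end the section with the limitations of the results. The periodic alternations in Theorem~\ref{th1} have many windows per period. We make no claim about the conjecture of \cite{BBC} for the alternation with one window per period. The proofs use compactness and give no explicit values of $g$ and $c$. They also use the invariance under complex conjugation, so magnetic fields are not covered. We do not know whether the Cantor set in Theorem~\ref{th3} generically has zero measure.

\section{Weighted estimate and scattering operators}

Here we describe a finite piece of the waveguide by a unitary operator and show that all such operators lie in a compact set. From now on $b$, $\ell$, $\d$, $c_0$ and a compact interval $I$ are fixed, and $\l\in I$. The positive constants $C$, $c$ depend only on these fixed data. Scalar products are linear in the first argument.

Let $Q$ be either $\Om$ or a rectangle $(x_-,x_+)\times(0,\pi)$, with an open set of windows on its lower side $\Gamma$. By $V(Q)$ we denote the space of functions in $W_2^1(Q)$ vanishing on the upper side and on $\Gamma$ outside the windows. We put
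\[
\q[u,v]:=(\nabla u,\nabla v)_{L_2(Q)}+b(u,v)_{L_2(\Gamma)}-\l(u,v)_{L_2(Q)}.
\]

\begin{lemma}\label{lm31}
There is $\kappa>0$ such that, for every set of windows, every $\l\in I$ and every compactly supported $u\in V(\Om)$,
\begin{equation}\label{3.1}
\|e^{\pm\kappa x_1}u\|_{W_2^1(\Om)}\leqslant C\sup\big\{|\q[u,v]|:\ e^{\mp\kappa x_1}v\in V(\Om),\ \|e^{\mp\kappa x_1}v\|_{W_2^1(\Om)}\leqslant1\big\}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we take the upper signs. Put $w:=e^{\kappa x_1}u$ and $\mathfrak a[w,v]:=\q[e^{-\kappa x_1}w,e^{\kappa x_1}v]$. The form $\mathfrak a$ is bounded on $W_2^1(\Om)$, and the supremum in (\ref{3.1}) is the norm $\mathcal N$ of $\mathfrak a[w,\cdot]$ on $V(\Om)$. After the Fourier transform in $x_1$,
\[
\mathfrak a[w,v]=\iint\big(\p_2\hat w\,\overline{\p_2\hat v}+\mu^2\hat w\,\overline{\hat v}\big)\,dx_2\,d\xi+b(w,v)_{L_2(\Gamma_-)},\qquad \mu^2=(\xi+\iu\kappa)^2-\l.
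\]
Take $\kappa=k+1/4$ with a large integer $k$. We can choose the root $\mu=\mu_1+\iu\mu_2$ so that $|\mu-\xi-\iu\kappa|\leqslant|\l|/\kappa\leqslant1/12$. Then $\sin2\pi\mu_2\geqslant1/2$ and $|\cos2\pi\mu_2|\leqslant1/2$. Hence for large $k$ and all real $\xi$,
\begin{equation}\label{3.2}
\begin{aligned}
\RE(\mu\coth\pi\mu)&=\frac{\mu_1\sinh2\pi\mu_1+\mu_2\sin2\pi\mu_2}{\cosh2\pi\mu_1-\cos2\pi\mu_2}\\
&\geqslant\frac{\mu_1\sinh2\pi\mu_1+\mu_2/2}{\cosh2\pi\mu_1+1/2}\geqslant\frac{|\mu_1|}{4}+|b|+1.
\end{aligned}
\end{equation}
We fix such a $k$.

Let $f$ be the trace of $w$ on $\Gamma_-$, and define $h$ by $\hat h=\hat f\,\sinh\mu(\pi-x_2)/\sinh\mu\pi$. Since $\dist(\mu_2,\Z)\geqslant1/6$, we have $\|h\|_{W_2^1}^2\leqslant C\int(1+|\xi|)|\hat f|^2d\xi$. The function $h$ has the same traces as $w$, so $h\in V(\Om)$. For $v$ vanishing on $\Gamma_+$,
\begin{equation}\label{3.3}
\mathfrak a[h,v]=\int(\mu\coth\pi\mu+b)\,\hat f(\xi)\,\overline{\hat v(\xi,0)}\,d\xi.
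\end{equation}
The function $w_0:=w-h$ vanishes on $\p\Om$, and $\mathfrak a[w_0,v]=\mathfrak a[w,v]$ for all $v$ vanishing on $\p\Om$. We expand in $\sin mx_2$ and use the inequality
\[
|\mu^2+m^2|=|\mu+\iu m|\,|\mu-\iu m|\geqslant c(\xi^2+m^2).
\]
This gives $\|w_0\|_{W_2^1}\leqslant C\mathcal N$. Now (\ref{3.2}) and (\ref{3.3}) yield
\[
c\|h\|_{W_2^1}^2\leqslant\RE\mathfrak a[h,h]=\RE\big(\mathfrak a[w,h]-\mathfrak a[w_0,h]\big)\leqslant C\mathcal N\|h\|_{W_2^1}.
\]
Thus $\|w\|_{W_2^1}\leqslant C\mathcal N$.
\end{proof}

A \emph{block} is a rectangle $Q$ with finitely many windows, all at distance at least $\ell/4$ from the lateral sides. Its two \emph{collars} are the parts of width $\ell/4$ adjacent to these sides. Any finite union of consecutive cells of $\om(t)$ is a block.

Let $X$ be the Hilbert space of functions $f=\sum_{m\geqslant1}f_m\sin mx_2$ with $\|f\|^2=\frac\pi2\sum m|f_m|^2<\infty$. The traces on the lateral sides define a map $\g=(\g_-,\g_+):V(Q)\to X^2$. This map is bounded and has a bounded right inverse, uniformly in the block.

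We call $u\in V(Q)$ a \emph{solution} if $\q[u,v]=0$ whenever $\g v=0$. Then there is a unique $\nu u=(\nu_-u,\nu_+u)\in X^2$ such that
\[
\q[u,v]=(\nu u,\g v),\qquad v\in V(Q).
\]
The $m$-th coefficient of $\nu_\pm u$ is that of the outward normal derivative divided by $m$. If $\g_-u=\nu_-u=0$, then $u$ vanishes in the left collar by separation of variables, and hence everywhere by analyticity.

The \emph{incoming} and \emph{outgoing data} of a solution are
\[
a=(a_-,a_+):=\nu u-\iu\g u,\qquad o=(o_-,o_+):=-\nu u-\iu\g u.
\]
For two such pairs we have
\begin{equation}\label{3.4}
(a,\tilde a)-(o,\tilde o)=2\iu\big((\nu u,\g\tilde u)-(\g u,\nu\tilde u)\big),
\end{equation}
which vanishes for two solutions in the same block. A solution with given $a$ is found from the Fredholm problem
\begin{equation}\label{3.5}
\q[u,v]-\iu(\g u,\g v)=(a,\g v),\qquad v\in V(Q).
\end{equation}
If $a=0$, then $o=0$ by (\ref{3.4}), and so $u=0$. Hence (\ref{3.5}) is uniquely solvable, and $S:a\mapsto o$ is an isometry of $X^2$. The solution $\bar u$ has the data $(-\bar o,-\bar a)$. Therefore $S$ is unitary and $S^*=\bar S$, that is, $S$ equals its transpose. We call $S$ the \emph{scattering operator} of the block and write
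\[
S=\begin{pmatrix}R_-&T^\top\\ T&R_+\end{pmatrix}.
\]
The entry $T$ is its \emph{transmission}. Always $\|T\|\leqslant1$.

Let $\Pi_M$ be the projector on the first $M$ modes, in $X$ or in $X^2$.

\begin{lemma}\label{lm32}
There is a constant $C_1$ such that for all blocks, all $\l\in I$ and all $M\geqslant1$,
\begin{equation}\label{3.6}
\|(1-\Pi_M)(S+\iu)\|+\|(S+\iu)(1-\Pi_M)\|\leqslant C_1/M.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a solution with $\|a\|=1$. Then $\|\g u\|+\|\nu u\|\leqslant2$. Assume $x_-=0$. Extend $u$ to a function $\tilde u\in V(\Om)$, with no new windows, so that the added part is bounded in $W_2^1$ and is supported within unit distance of the block. Then $|\q[\tilde u,v]|$ is bounded by the $W_2^1$-norm of $v$ near the two lateral sides, and hence by $C\|e^{\kappa x_1}v\|_{W_2^1}$. By Lemma~\ref{lm31}, $\|e^{-\kappa x_1}\tilde u\|_{W_2^1}\leqslant C$. In particular, $u$ is bounded in $W_2^1$ of the left collar.

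In this collar $u=\sum u_m(x_1)\sin mx_2$, where $u_m''=k_m^2u_m$ and $k_m=\sqrt{m^2-\l}$. For large $m$ the identity $u_m'+k_mu_m=e^{k_mx_1}(u_m'+k_mu_m)(0)$ shows that $|u_m'(0)+k_mu_m(0)|\leqslant Ce^{-m\ell/8}$. The $m$-th coefficient of $\g_-u-\nu_-u$ equals
\[
\frac{u_m'(0)+k_mu_m(0)}{m}+\frac{m-k_m}{m}\,u_m(0).
\]
Hence $\|(1-\Pi_M)(\g_-u-\nu_-u)\|\leqslant C/M$. The right side is treated in the same way. Since $o+\iu a=(1-\iu)(\g u-\nu u)$, the first term in (\ref{3.6}) is estimated. The second is estimated by transposition.
\end{proof}

Let $\cS$ be the set of all unitary operators $S=S^\top$ in $X^2$ satisfying (\ref{3.6}). It is compact in the norm topology, and $S+\iu$ is a compact operator for $S\in\cS$. Let $\mathcal R$ consist of $0$, $-1$ and all contractions in $X$ satisfying (\ref{3.6}) with $2C_1$ in place of $C_1$. This set is also compact, and it contains the diagonal entries of all $S\in\cS$.

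We shall also need blocks closed by a Dirichlet wall. A solution with $\g_+u=0$ extends to an odd solution in the block doubled by reflection. Hence $o_-=R^Da_-$, where $R^D$ is the difference $R_--T^\top$ for the doubled block. By uniqueness the solution in the doubled block with incoming data $(a_-,-a_-)$ is odd, so $R^D$ is an isometry. Thus $R^D\in\mathcal R$. For a Dirichlet wall with no block in front of it, $R^D=-1$.

Solutions in consecutive blocks form a solution in their union exactly when
\begin{equation}\label{3.7}
a_-^{(j+1)}=o_+^{(j)},\qquad a_+^{(j)}=o_-^{(j+1)}.
\end{equation}
For any finite chain of unitary operators $S_j$ in $X^2$, a \emph{state} is a collection of data $o^{(j)}=S_ja^{(j)}$ obeying (\ref{3.7}). The components at the two free ends are its \emph{outer data}.

Consider a chain $(S_1,U,S_2)$ with outer incoming data $f=(f_-,f_+)$, and put $\cE:=\operatorname{diag}(R_{1,+},R_{2,-})$. The data of the middle element satisfy
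\begin{equation}\label{3.8}
a=\cE o+(T_1f_-,T_2^\top f_+),\qquad (1-U\cE)o=U(T_1f_-,T_2^\top f_+).
\end{equation}
We call the triple \emph{non-resonant} if $1-U\cE$ is invertible. Then each $f$ determines exactly one state. The map from $f$ to the outer outgoing data is called the \emph{product} of the triple. It depends continuously on the triple, and for three blocks it is the scattering operator of their union. Its transmission is
\begin{equation}\label{3.9}
T=T_2KT_1,\qquad \|K\|\leqslant\|(1-U\cE)^{-1}\|.
\end{equation}
An absent block is described by $T=1$, $R_\pm=0$.

\section{Displacement of one junction}

We now study a single cell. Its \emph{shape} is the triple $p=(\alpha_j-z_j,\beta_j-\alpha_j,z_{j+1}-\beta_j)$, which lies in the compact set $\mathcal P:=[\ell/2,\ell^{-1}]^3$. Let $U(t)$ be the scattering operator of the cell of shape $p$ whose right junction is displaced by $t\in[-\d,\d]$. A dot denotes the derivative in $t$.

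A piecewise linear change of $x_1$ maps the lateral sides and the junctions of a block to fixed positions. It turns (\ref{3.5}) into a problem in a fixed space with coefficients analytic in the lengths. Hence the scattering operator of a union of cells depends continuously on $\l$, the shapes and the displacements. Moreover, $U(t)$ extends holomorphically to a complex neighbourhood of $[-\d,\d]$, continuously in $(p,\l)$. By analytic continuation $U(t)+\iu$ is compact there.

\begin{lemma}\label{lm41}
For $t\in[-\d,\d]$ the following holds.
\begin{enumerate}
\item The operator $-\iu U(t)^*\dot U(t)$ is non-negative and has rank at most one.
\item If $U(t)a=U(t')a$ for some $t'\neq t$ in $[-\d,\d]$, then $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be the position of the moving junction, and let $(r,\theta)$ be polar coordinates at $(\beta,0)$, with $\theta=0$ on the Dirichlet side. If $u$ is a solution, then $e^{-bx_2}u$ has a square integrable Laplacian and obeys mixed Dirichlet and Neumann conditions. Near the junction such a function is a multiple of $r^{1/2}\sin(\theta/2)$ plus a function of class $W_2^2$ \cite[Ch.~4]{Gr}. Therefore
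\begin{equation}\label{4.1}
u=c(u)\,r^{1/2}\sin\frac\theta2+u_{\rm reg},\qquad u_{\rm reg}\in W_2^2,
\end{equation}
near the junction, where $c(u)$ is a linear functional.

Let $\varphi(x_1)$ be a cut-off function which equals one near $\beta$ and has small support. The substitution $x_1\mapsto x_1+\tau\varphi(x_1)$ transforms the form of the cell with displacement $t+\tau$ into a form $\q_\tau$ on the cell with displacement $t$. Its derivative at $\tau=0$ is
\[
\dot\q[u,v]=\int\varphi'\,F_1\,dx+b\int_{\Gamma}\varphi'u\bar v\,dx_1,
\]
where
\[
F=(F_1,F_2):=\big(\p_2u\,\p_2\bar v-\p_1u\,\p_1\bar v-\l u\bar v,\ -\p_1u\,\p_2\bar v-\p_2u\,\p_1\bar v\big).
\]
Let $u$, $v$ be solutions. Then $\operatorname{div}F=0$. On the Dirichlet parts $F_2=0$, and on the window $F_2=-b\,\p_1(u\bar v)$. We apply the divergence theorem to $\varphi F$ outside the half-disc of radius $r$. The terms on the window add up to $b\,u\bar v(\beta-r,0)$, which tends to zero as $r\to0$. So $\dot\q[u,v]$ is minus the limit of the flux of $F$ through the half-circle.

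The gradients of the regular parts in (\ref{4.1}) lie in all $L_q$, $q<\infty$. Hence their $L_2$-norms on the half-circles tend to zero along a sequence of radii, and these parts do not contribute. The singular parts give the radial field $c(u)\overline{c(v)}/(4r)$. Thus $\dot\q[u,v]=-\frac\pi4c(u)\overline{c(v)}$.

Let $u_\tau$ be the transformed solution for the displacement $t+\tau$ with incoming data $a$, and let $v$ have incoming data $\tilde a$. By (\ref{3.4}),
\[
(a,\tilde a)-\big(U(t+\tau)a,U(t)\tilde a\big)=2\iu\,(\q_\tau-\q_0)[u_\tau,v].
\]
Dividing by $\tau$ and letting $\tau\to0$, we get $(U^*\dot Ua,\tilde a)=\frac{\iu\pi}{2}c(u_0)\overline{c(v)}$. This proves the first statement.

In the second statement the two solutions have the same Cauchy data on the left side, so they coincide. On the segment between the two positions of the junction this function obeys both the Dirichlet and the Robin condition. Its Cauchy data vanish there, and so it is zero.
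\end{proof}

The next lemma shows that one junction suffices to avoid resonances, whatever surrounds the cell.

\begin{lemma}\label{lm42}
There are $s\in(0,1)$ and $M_0$ with the following property. For all $p\in\mathcal P$, $\l\in I$ and $\cE=\operatorname{diag}(R_1,R_2)$ with $R_1,R_2\in\mathcal R$, the operator $1-U(t)\cE$ is invertible for all but finitely many $t\in[-\d,\d]$, and
\begin{equation}\label{4.2}
\int_{-\d}^{\d}\big\|(1-U(t)\cE)^{-1}\big\|^s\,dt\leqslant M_0.
\end{equation}
\end{lemma}

\begin{proof}
Put $F(t):=1-U(t)\cE$. Modulo compact operators, $F(t)$ is diagonal with entries among $2$, $1$, $1-\iu$. So it is Fredholm of index zero.

Fix $t_0\in[-\d,\d]$ and the parameters $(p,\l,\cE)$. Choose $D_1:\mathbb C^k\to X^2$ and $D_2:X^2\to\mathbb C^k$ so that $F_1:=F+D_1D_2$ is invertible at this point, and hence nearby. Consider the matrix $m(t):=1-D_2F_1(t)^{-1}D_1$. The operator $F_1^{-1}D_1$ maps $\ker m$ onto $\ker F$ bijectively, and $\|F^{-1}\|\leqslant C/|\det m|$ near our point.

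Suppose that $\det m$ vanishes identically in $t$. Then on some subinterval of $[-\d,\d]$ the kernel of $F(t)$ is non-trivial and has an analytic basis. Let $o(t)$ be an element of this basis and let $a:=\cE o$, so that $o=Ua$. The operator $\cE$ is a contraction and $\|\cE o\|=\|o\|$. Hence $\cE^*\cE o=o$, and
\[
(\dot a,a)=(\cE\dot o,\cE o)=(\dot o,o)=(U^*\dot Ua,a)+(\dot a,a).
\]
By the first part of Lemma~\ref{lm41}, $\dot Ua=0$. Therefore $\dot o=U\cE\dot o$, that is, $\dot o\in\ker F(t)$. So the basis solves a linear system of differential equations, and its span is independent of $t$. A fixed non-zero vector $o$ in this span satisfies $o=U(t)\cE o$ on the whole subinterval. This contradicts the second part of Lemma~\ref{lm41}.

Hence $\det m$ vanishes at $t_0$ to a finite order $d\geqslant0$. By Rouch\'e's theorem and the maximum principle, for all nearby parameters and all $t$ in a fixed neighbourhood of $t_0$ we have $|\det m(t)|\geqslant c\prod_{i=1}^d|t-\zeta_i|$ with some $\zeta_i\in\mathbb C$. The integral of $\|F^{-1}\|^s$ over this neighbourhood is uniformly bounded if $sd<1$. It remains to cover the compact set $[-\d,\d]\times\mathcal P\times I\times\mathcal R^2$ by finitely many such neighbourhoods.
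\end{proof}

\section{Construction of barriers}

Given a sequence of cells, let $T_{m,n}$ be the transmission of the block formed by the cells $m,\dots,n$. The aim of this section is the following theorem.

\begin{theorem}\label{th51}
For each $\theta>0$ there is $N$ with the following property. For every $\l\in I$ and every sequence of $N$ cells with shapes in $\mathcal P$, there exist $1\leqslant m\leqslant n\leqslant N$ and displacements $t_m,\dots,t_n\in(-\d,\d)$ such that $\|T_{m,n}\|<\theta$.
\end{theorem}

We begin with a lemma on chains in which one cell is repeated. Fix $\l$ and $p$, and denote the product of a non-resonant triple $(S_1,U(t),S_2)$ by $S_1\circ_tS_2$.

\begin{lemma}\label{lm52}
Let $\cW$ be a non-empty closed subset of $\cS$. Suppose that $S_1\circ_tS_2\in\cW$ whenever $S_1,S_2\in\cW$, $|t|<\d$ and the triple is non-resonant. Then $\cW$ contains an operator with zero transmission.
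\end{lemma}

\begin{proof}
\emph{Step 1: an element of least rank.} By (\ref{4.2}), for any $S_1,S_2\in\cW$ we can choose $t$ so that $\|K\|\leqslant M_1$ in (\ref{3.9}), with $M_1$ independent of $S_1$, $S_2$. Take any $S\in\cW$. Its transmission $T_S$ is compact, so for some $k$ its exterior power satisfies $M_1^k\|\wedge^kT_S\|\leqslant1/2$. Multiply by $S$ repeatedly, choosing $t$ as above each time. Each multiplication at least halves the norm of the $k$-th exterior power of the transmission. A limit point of these products is an element of $\cW$ whose transmission has rank less than $k$.

Let $r$ be the least rank of a transmission in $\cW$, and let it be attained at $W$. From now on $R_\pm$ and $T$ are the entries of $W$. Assume that $r\geqslant1$. By compactness the $r$-th singular values of the transmissions of all elements of $\cW$ are bounded below by some $\theta_0>0$.

\emph{Step 2: the space of transmitted modes.} Put $Z:=\ker T\oplus\ker T^\top$ and $\cV:=X^2/Z$. Then $\dim\cV=2r$. Define the flux form
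\[
\Phi(f,g):=(f_-,g_-)-\big((Wf)_-,(Wg)_-\big)=\big((Wf)_+,(Wg)_+\big)-(f_+,g_+).
\]
The first expression vanishes for $f\in0\oplus\ker T^\top$, and the second for $f\in\ker T\oplus0$. So $\Phi$ is a Hermitian form on $\cV$.

This form is non-degenerate. Indeed, $\Phi(f,\cdot)=0$ means that $W^*((Wf)_-,0)=(f_-,0)$. Applying $W$, we get $Tf_-=0$ and $R_-f_-=(Wf)_-$. The last equality gives $T^\top f_+=0$, and so $f\in Z$. This argument applies to any unitary operator in place of $W$.

The map $(a,o)\mapsto(-\bar o,-\bar a)$ preserves the graph of each operator in $\cS$, as well as the relations (\ref{3.7}). It also preserves the vanishing of both data at one end. Hence it induces an antilinear involution of $\cV$.

\emph{Step 3: transfer matrices.} Call $(t_1,\dots,t_n)\in(-\d,\d)^n$ admissible if all the triples in the recursion $W_0:=W$, $W_j:=W_{j-1}\circ_{t_j}W$ are non-resonant. By Lemma~\ref{lm42} the admissible tuples are dense. For $n=1$ they form a set $\mathcal T$ with a finite complement in $(-\d,\d)$. By induction, for an admissible tuple the chain
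\[
\big(W,U(t_1),W,\dots,U(t_n),W\big)
\]
has exactly one state with given outer incoming data $f$, and its outer outgoing data are $W_nf$.

Let $T_n$ be the transmission of $W_n$. By (\ref{3.9}), $\ker T\subset\ker T_n$ and $\ker T^\top\subset\ker T_n^\top$. Both inclusions are equalities, since $W_n\in\cW$ and $r$ is minimal.

Number the copies of $W$ in the chain by $j=0,\dots,n$. Let $\pi_jf\in\cV$ be the class of the incoming data of the $j$-th copy. If $f\in\ker T\oplus0$, then the state is zero on all the elements except the leftmost one, and all $\pi_jf$ vanish. The same is true for $f\in0\oplus\ker T^\top$, with the rightmost element. So the $\pi_j$ are linear maps of $\cV$.

All the elements of the chain are unitary. Hence $\Phi(\pi_jf,\pi_jg)$ is independent of $j$ and equals the flux form of $W_n$. By Step 2 the latter is non-degenerate on $\cV$. Therefore each $\pi_j$ is invertible.

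For $n=1$ and $t\in\mathcal T$ we put $A(t):=\pi_1\pi_0^{-1}$. This matrix is analytic in $t$, preserves $\Phi$ and commutes with the involution. Thus its determinant is real and has modulus one:
\begin{equation}\label{5.1}
\det A(t)=\pm1.
\end{equation}
The restriction of a state to two neighbouring copies of $W$ and the cell between them is a state of this short chain. So for an admissible tuple with all $t_j\in\mathcal T$,
\[
\pi_n\pi_0^{-1}=A(t_n)\cdots A(t_1).
\]

\emph{Step 4: these products are bounded.} Let $f\perp Z$, and let $(f_-,y)$ be the incoming data of the leftmost copy. In the quotient norm of $\cV$ we have $\|f_-\|\leqslant\|\pi_0f\|$ and $\|T^\top y\|\leqslant\|\pi_0f\|$. The outgoing data at the left end can be written in two ways:
\[
R_-f_-+T^\top y=R_{n,-}f_-+T_n^\top f_+.
\]
Hence $\theta_0\|f_+\|\leqslant\|T_n^\top f_+\|\leqslant3\|\pi_0f\|$. Next, let $(y',f_+)$ be the incoming data of the rightmost copy. Then $Ty'=(W_nf)_+-R_+f_+$, so $\|Ty'\|\leqslant2\|f\|$ and $\|\pi_nf\|\leqslant(1+2/\theta_0)\|f\|$.

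Thus $\|\pi_n\pi_0^{-1}\|$ is bounded in terms of $\theta_0$ alone. By density and continuity, the same bound holds for all finite products of the matrices $A(t)$, $t\in\mathcal T$. The closure of the set of these products is a compact semigroup of invertible matrices. It is a group, because the inverse of an element is a limit of its powers.

\emph{Step 5: the contradiction.} Let $t\in\mathcal T$ and $B:=A(t)^{-1}\dot A(t)$. For real $h$ the matrix $e^{hB}$ is the limit of $\big(A(t)^{-1}A(t+h/n)\big)^n$. By Step 4 it is bounded uniformly in $h$.

Take two states of the short chain, for the displacements $t'$ and $t$, with classes $v$ and $\tilde v$ on the left copy. We choose their outer data orthogonal to $Z$. Let $a$, $\tilde a$ be the incoming data of the cell in these states. By (\ref{3.7}),
\[
\Phi\big(A(t')v,A(t)\tilde v\big)-\Phi(v,\tilde v)=\big(U(t')a,U(t)\tilde a\big)-(a,\tilde a).
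\]
Dividing by $t'-t$ and letting $t'\to t$, we obtain
\begin{equation}\label{5.2}
\Phi(Bv,\tilde v)=(U^*\dot Ua,\tilde a).
\end{equation}
By Lemma~\ref{lm41} the rank of $B$ is at most one, and by (\ref{5.1}) its trace is zero. So $B^2=0$ and $e^{hB}=1+hB$. This is bounded only if $B=0$.

Now fix any outer data $f$, and let $a(t)$, $o(t)$ be the data of the cell in the short chain. They vanish for $f\in Z$. Since $B=0$, formula (\ref{5.2}) and Lemma~\ref{lm41} give $\dot Ua=0$ on $\mathcal T$ for every $f$. Differentiating $o=Ua$ and the first equation in (\ref{3.8}), we get $\dot o=U\cE\dot o$. Hence $\dot o=0$ and $\dot a=0$. By the second part of Lemma~\ref{lm41}, $a=o=0$. Then (\ref{3.8}) gives $Tf_-=0$ for all $f_-$, contrary to $r\geqslant1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th51}]
Suppose the statement fails for some $\theta$. Then there are arbitrarily long sequences of cells, each with its own $\l\in I$, in which every block has $\|T\|\geqslant\theta$ for all displacements in $(-\d,\d)$.

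Given $k$, divide the compact set $\mathcal P\times\cS$ into finitely many parts of diameter at most $1/k$. To a pair of even indices $m<n$ in one of our sequences we assign the shape of the cell $m$ and the scattering operator of the undisplaced cells $m+1,\dots,n-1$. We colour the pair by the part containing this point. By Ramsey's theorem, a long enough sequence contains indices $n_0<n_1<\dots<n_k$ such that all the pairs $(n_i,n_{i+1})$ have the same colour. We call it the $k$-th sequence. Passing to a subsequence of the numbers $k$, we may assume that the energies converge to some $\l$ and that the chosen parts shrink to a point $(p,S)$.

Let $\cW$ be the set of all $W\in\cS$ with the following property. For each $\eta>0$ there is $L\geqslant1$ such that, for all large $k$ and all $0\leqslant i\leqslant k-L$, the block of the $k$-th sequence lying strictly between the cells $n_i$ and $n_{i+L}$ has a scattering operator within $\eta$ of $W$, for suitable displacements in $(-\d,\d)$.

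This set is closed. It contains $S$, with $L=1$. It is also closed under the non-resonant products $\circ_t$ defined by $p$ and $\l$. To see this, place the blocks approximating the two factors side by side, displace the junction of the separating cell by $t$, and use the continuity of the product. Finally, all the elements of $\cW$ have $\|T\|\geqslant\theta$. This contradicts Lemma~\ref{lm52}.
\end{proof}

\section{Decay of the Green function and localization}

This section contains the proof of Theorem~\ref{th2}. We assume (A1), (A2) and write $\H:=\H_{\om(t)}$. The exponent $s$ is that of Lemma~\ref{lm42}.

\begin{lemma}\label{lm61}
For $\l\in I$ and $m\leqslant n$ we have $\E\|T_{m,n}\|^s\leqslant Ce^{-c(n-m)}$.
\end{lemma}

\begin{proof}
Let $M:=\max\{1,M_0/c_0\}$, and let $\E_j$ be the expectation over $t_j$ alone. By (\ref{3.9}) and (\ref{4.2}), for $m\leqslant j\leqslant n$,
\begin{equation}\label{6.1}
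\E_j\|T_{m,n}\|^s\leqslant M\|T_{m,j-1}\|^s\,\|T_{j+1,n}\|^s.
\end{equation}
Choose $\theta$ with $M^2\theta^s\leqslant1/(4M)$, and take $N$ from Theorem~\ref{th51}. The inequality $\|T\|<\theta$ is an open condition on $\l$, the shapes and the displacements. The set $I\times\mathcal P^N$ is compact, and the densities are bounded below. Hence there is $q>0$ such that any $N$ consecutive cells contain a non-random block with $\P(\|T\|<\theta)\geqslant q$.

Choose $k$ with $(1-q)^k\leqslant1/(4M)$, and put $N_1:=k(N+2)$. Divide a block of $N_1$ cells into $k$ groups of $N+2$ cells. Among the $N$ inner cells of the $i$-th group select a block $Q_i$ as above. Let $\Xi_i$ be the event that $Q_i$ is the first of these blocks with $\|T\|<\theta$. This event does not involve the two cells adjacent to $Q_i$. We apply (\ref{6.1}) at these two cells and bound the transmissions of the outer parts by one. It shows that $\Xi_i$ contributes at most $M^2\theta^s\P(\Xi_i)$ to the expectation. Hence
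\[
\E\|T_{m,m+N_1-1}\|^s\leqslant M^2\theta^s+(1-q)^k\leqslant\frac1{2M}.
\]
Now (\ref{6.1}) with $j=m+N_1\leqslant n$ and independence give
\[
\E\|T_{m,n}\|^s\leqslant\tfrac12\,\E\|T_{m+N_1+1,n}\|^s.
\]
It remains to iterate.
\end{proof}

For a finite interval $\Lambda\subset\Z$, let $\H_\Lambda$ be the operator in the union of the cells $j\in\Lambda$ with the Dirichlet condition on the two lateral sides. Put $s_1:=s/2$.

\begin{lemma}\label{lm62}
A given $\l\in I$ is almost surely not an eigenvalue of $\H_\Lambda$, and
\[
\E\|\chi_n(\H_\Lambda-\l)^{-1}\chi_m\|^{s_1}\leqslant Ce^{-c|n-m|},\qquad n,m\in\Lambda.
\]
\end{lemma}

\begin{proof}
Let $U_j$ be the scattering operator of the $j$-th cell. Let $\cE_m$ be formed by the operators $R^D$ of the parts of $\Lambda$ to the left and to the right of the cell $m$. It does not depend on $t_m$. By Lemma~\ref{lm42} the quantity $K_m:=\|(1-U_m\cE_m)^{-1}\|\geqslant1/2$ satisfies $\E K_m^s\leqslant M$. If it is finite, an eigenfunction with eigenvalue $\l$ has zero data on the cell $m$, and so it vanishes. This proves the first claim.

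Let $u:=(\H_\Lambda-\l)^{-1}\chi_mf$ with $\|f\|=1$. In the cell $m$ define $\nu u$ by $\q[u,v]-(f,v)_{L_2}=(\nu u,\g v)$. The inhomogeneous problem in this cell with zero incoming data has a solution of $W_2^1$-norm at most $C$, since the problems (\ref{3.5}) for single cells are uniformly solvable. Subtracting this solution, we see that the data of $u$ obey
\[
o=U_ma+o_0,\qquad a=\cE_mo,\qquad\|o_0\|\leqslant C.
\]
Hence $\|o\|+\|\chi_mu\|\leqslant CK_m$. This settles the case $n=m$.

By taking adjoints we may now assume $n>m$. The data of the cell $n$ satisfy
\[
a^{(n)}=\cE_{m,n}o^{(n)}+(T_{m+1,n-1}o_+,0).
\]
Here $\cE_{m,n}$ is formed by the entry $R_+$ of the block $m+1,\dots,n-1$ and by the operator $R^D$ of the part to the right of $n$. With $K_{m,n}:=\|(1-U_n\cE_{m,n})^{-1}\|$ we get
\[
\|\chi_nu\|\leqslant CK_{m,n}\|T_{m+1,n-1}\|K_m.
\]
Neither $\cE_{m,n}$ nor $T_{m+1,n-1}$ depends on $t_n$. By the Cauchy--Schwarz inequality and Lemma~\ref{lm42},
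\[
\E\|\chi_n(\H_\Lambda-\l)^{-1}\chi_m\|^{s/2}\leqslant CM\big(\E\|T_{m+1,n-1}\|^s\big)^{1/2}.
\]
Lemma~\ref{lm61} completes the proof.
\end{proof}

For $L\geqslant1$ let $\Lambda_L(n):=\{n-L,\dots,n+L\}$ and $\chi_n^\p:=\chi_{n-L}+\chi_{n+L}$. Put
\[
G_n(\l):=(\H_{\Lambda_L(n)}-\l)^{-1},\qquad Y_n(\l):=\|\chi_n^\p G_n(\l)\chi_n\|,
\]
with $Y_n=\infty$ at the eigenvalues. Lemma~\ref{lm62} implies
\begin{equation}\label{6.2}
\E\,Y_n(\l)^{s_1}\leqslant Ce^{-c_1L},\qquad\E\|G_n(\l)\|^{s_1}\leqslant CL^2.
\end{equation}
Let $\varphi_n(x_1)$ be a cut-off function supported in $\Lambda_L(n)$ and equal to one on its inner cells. We take it with uniformly bounded derivatives, supported in the middle thirds of the two end cells. Multiplication by $\varphi_n$ preserves the boundary conditions. If $u$ is a solution in the end cells, then the Caccioppoli inequality gives
\begin{equation}\label{6.3}
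\|[\Delta,\varphi_n]u\|\leqslant C_2\|\chi_n^\p u\|.
\end{equation}
Let $\psi$ be an eigenfunction of $\H$, or of $\H_\Lambda$ with $\Lambda\supset\Lambda_L(n)$, with eigenvalue $\l\in I$. If $Y_n(\l)<\infty$, then $\varphi_n\psi=-G_n(\l)[\Delta,\varphi_n]\psi$, and so
\begin{equation}\label{6.4}
\|\chi_n\psi\|\leqslant C_2Y_n(\l)\|\chi_n^\p\psi\|.
\end{equation}

The next lemma follows the approach of \cite{ETV}.

\begin{lemma}\label{lm63}
Let $L=\lfloor|n-m|/3\rfloor\geqslant1$. With probability at least $1-Ce^{-cL}$,
\begin{equation}\label{6.5}
\min\{Y_n(\l),Y_m(\l)\}\leqslant2e^{-cL}\quad\text{for all }\l\in I.
\end{equation}
\end{lemma}

\begin{proof}
We use (\ref{6.2}) on the closed unit neighbourhood $I'$ of $I$. Put $\eta:=e^{-c_1L/9}$; we may assume $\eta\leqslant1/2$. The expected measure of the set $\{\l\in I':Y_n(\l)>\eta^3\}$ is at most $C\eta^6$. So with probability at least $1-C\eta$ this measure is less than $\eta^5$, and the same holds for $Y_m$.

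On this event let $\l\in I$ be at distance at least $2\eta$ from $\sigma(\H_{\Lambda_L(n)})$. There is $\l'$ with $|\l-\l'|\leqslant\eta^5$ and $Y_n(\l')\leqslant\eta^3$. By the resolvent identity, $Y_n(\l)\leqslant2\eta^3$. The same applies to $m$. So if both $Y_n(\l)$ and $Y_m(\l)$ exceed $2\eta^3$, then the two operators have eigenvalues in $I'$ at distance at most $4\eta$ from each other.

The two operators are independent. By Neumann bracketing the first has at most $CL$ eigenvalues in $I'$. We condition on it and apply the second estimate in (\ref{6.2}) at each of these eigenvalues. The probability of the last event is then at most $CL^3\eta^{s_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Choose $I$ so that its interior contains $\bar J$. Let $\psi_i$ be the orthonormal eigenfunctions of $\H_\Lambda$ with eigenvalues in $I$. If $j$ and $j\pm1$ belong to $\Lambda$, then
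\begin{equation}\label{6.6}
\sum_i\|\chi_j\psi_i\|^2\leqslant C.
\end{equation}
Indeed, let $\varphi$ be the cut-off function of $\Lambda_1(j)$. For a large constant $c_2$, the operator $\varphi P_I(\H_\Lambda)$ is the product of $(\H_{\Lambda_1(j)}+c_2)^{-1}$ and the uniformly bounded operator $\big(\varphi(\H_\Lambda+c_2)-[\Delta,\varphi]\big)P_I(\H_\Lambda)$. The first factor has a uniformly bounded Hilbert--Schmidt norm, since by comparison with the Neumann Laplacian the eigenvalues of $\H_{\Lambda_1(j)}$ grow at least linearly.

Suppose (\ref{6.5}) holds and $\Lambda$ is large. For each $\psi_i$ we apply (\ref{6.4}) either at $n$ or at $m$. The Cauchy--Schwarz inequality and (\ref{6.6}) then give
\[
\sum_i\|\chi_n\psi_i\|\,\|\chi_m\psi_i\|\leqslant Ce^{-cL}.
\]
Thus $\|\chi_nF(\H_\Lambda)\chi_m\|\leqslant Ce^{-cL}$ for every continuous function $F$ supported in $I$ with $|F|\leqslant1$. As $\Lambda$ increases to $\Z$, the form domains increase and their union is a form core for $\H$. Hence $F(\H_\Lambda)\to F(\H)$ strongly, and the same bound holds for $\H$. By bounded pointwise convergence it extends to $F(\l)=e^{-\iu\tau\l}1_J(\l)$. Off the event (\ref{6.5}) the norm is at most one. So Lemma~\ref{lm63} proves (\ref{2.1}).

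By (\ref{2.1}), almost surely $\sum_n\sup_\tau\|\chi_ne^{-\iu\tau\H}P_J(\H)\chi_m\|<\infty$ for all $m$ and all $J$ with integer ends. Up to an arbitrarily small error, the vectors $P_J(\H)\chi_mf$ therefore stay in a bounded region for all times. By the RAGE theorem they belong to the pure point subspace. Their span is dense, so the spectrum is pure point.

Finally, by the Borel--Cantelli lemma, almost surely (\ref{6.5}) holds with $m=0$ for all large $|n|$, and for each $I$ with integer ends. Let $\psi$ be a normalized eigenfunction with eigenvalue $\l\in I$. Then $\chi_0\psi\neq0$ by analyticity. By (\ref{6.4}) the inequality $Y_0(\l)\leqslant2e^{-cL}$ is impossible for large $L$. Hence $Y_n(\l)\leqslant2e^{-cL}$, and $\|\chi_n\psi\|\leqslant Ce^{-c|n|/3}$ for large $|n|$.
\end{proof}

\section{Opening of gaps and generic alternations}

It remains to prove Theorems~\ref{th1} and~\ref{th3}. We use the Lov\'asz local lemma \cite[Ch.~5]{AS} in the following form. Suppose that each of finitely many events has probability at most $q$ and is independent of the family of all the others, except at most $d$ of them. If $eq(d+1)\leqslant1$, then with positive probability none of the events occurs.

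\begin{proof}[Proof of Theorem~\ref{th1}]
Let $I$ contain $\l_1,\dots,\l_k$, and let the $t_j$ be independent and uniform on $[-\d,\d]$. Call an index $n$ \emph{good} if
\[
\|G_n(\l_i)\|\leqslant e^L,\qquad Y_n(\l_i)\leqslant\frac1{4C_2},\qquad i=1,\dots,k.
\]
This is a closed condition on $t_{n-L},\dots,t_{n+L}$. By (\ref{6.2}) it fails with probability at most $Cke^{-cL}$. We fix $L$ so large that the local lemma applies with $d=4L$. Then any finite set of indices can be made good simultaneously. By the compactness of $[-\d,\d]^{\Z}$ there is a sequence $t$ for which all the indices are good.

If $\om$ is periodic, we take a multiple $N\geqslant2L+1$ of the number of windows in its period. We choose $t_1,\dots,t_N$ independently and continue them periodically. The local lemma applies with the same $L$ to the $N$ resulting events. So in this case $t$ can be taken periodic.

Fix such a $t$, let $\l=\l_i$, and put $\mathcal G:=\sum_n\varphi_nG_n(\l)\chi_n$. Then $\|\mathcal G\|\leqslant(2L+1)e^L$ and
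\[
(\H_{\om(t)}-\l)\mathcal G=1-\sum_n[\Delta,\varphi_n]G_n(\l)\chi_n.
\]
The range of the $n$-th term of the last sum is supported in the cells $n\pm L$. By (\ref{6.3}) the norm of the sum is at most $1/2$. Hence the self-adjoint operator $\H_{\om(t)}-\l$ has a bounded right inverse, and so it is invertible. The norm of the inverse is at most $2(2L+1)e^L$, and we take $g$ to be the reciprocal of this number.
\end{proof}

We need three standard facts on the dependence of $\H_\om$ on $\om$.

\begin{lemma}\label{lm71}
\begin{enumerate}
\item The operator $\H_\om$ is norm resolvent continuous in $\om\in\cA$.
\item A number $\l$ lies in $\ess(\H_\om)$ if and only if there are normalized functions $u_k$ in the domain of $\H_\om$, with compact supports escaping to infinity, such that $(\H_\om-\l)u_k\to0$.
\item If $\om_k$ coincides with $\om$ for $|j|\leqslant k$, then $\H_{\om_k}\to\H_\om$ in the strong resolvent sense.
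\end{enumerate}
\end{lemma}

\begin{proof}
Let $\om'\to\om$. The piecewise linear map of the $x_1$-axis taking the junctions of $\om$ to those of $\om'$ tends to the identity uniformly, together with its derivative. The corresponding substitution identifies the form domains and changes the forms by $o(1)$ in the $W_2^1$-norm. As an operator from $W_2^1$ into $L_2$, it differs from the identity by $o(1)$. This proves the first statement.

The second is Weyl's criterion. A singular sequence tends to zero in $L_2$ on bounded sets and is bounded in $W_2^1$, so it can be cut off by smooth functions of $x_1$. The third holds because the compactly supported functions in the domain of $\H_\om$ form a core, and on each of them $\H_{\om_k}=\H_\om$ for large $k$.
\end{proof}

By the first statement, both $\sigma(\H_\om)$ and $\ess(\H_\om)$ are upper and lower semicontinuous in $\om$ on bounded energy intervals. By the second, $\ess(\H_\om)$ does not change when finitely many junctions are moved.

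\begin{proof}[Proof of Theorem~\ref{th3}]
For each rational $\l$ the set $\{\om:\l\notin\sigma(\H_\om)\}$ is open, and by Theorem~\ref{th1} it is dense. On the intersection of these sets the spectrum is nowhere dense. The essential spectrum is never empty, since the resolvent is not compact.

We next exclude isolated points of the essential spectrum. Let $J$ be a closed interval contained in an open bounded interval $J'$, both with rational ends. Consider the set $\mathcal B$ of all $\om$ such that $\ess(\H_\om)$ has at least one point in $J$ and at most one point in $J'$. This set is closed. Every $\om$ with an isolated point in $\ess(\H_\om)$ belongs to one of these countably many sets. So it is enough to show that $\mathcal B$ contains no ball.

Suppose that it contains a ball centred at $\om$, and let $\l$ be the point of $\ess(\H_\om)$ in $J$. Theorem~\ref{th1} gives $\om(t)$ in this ball with $\l\notin\sigma(\H_{\om(t)})$. Then $\ess(\H_{\om(t)})$ has a point $\l'\neq\l$ in $J$. Take the sequences from the second part of Lemma~\ref{lm71} for $(\om,\l)$ and for $(\om(t),\l')$. Passing to subsequences, we may assume that no closed cell meets the supports of both sequences. Put $t_j':=t_j$ if the closed $j$-th cell meets a support of the second sequence, and $t_j':=0$ otherwise. Then $\om(t')$ lies in the ball, while $\ess(\H_{\om(t')})$ contains both $\l$ and $\l'$. This is a contradiction, and the first statement is proved.

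For $f\in L_2(\Om)$ and $k\in\mathbb N$, let $\mathcal O_{f,k}$ be the set of all $\om$ such that
\[
\big\|P_{\R\setminus\ess(\H_\om)}(\H_\om)f\big\|^2>\|f\|^2-\frac1k.
\]
If this inequality holds, it also holds with $\R\setminus\ess(\H_\om)$ replaced by a bounded open set $O$ whose closure misses $\ess(\H_\om)$. The quantity $\|P_O(\H_\om)f\|^2$ is lower semicontinuous under strong resolvent convergence. Hence $\mathcal O_{f,k}$ is open.

Let us show that it is dense. By Theorem~\ref{th2} it is enough to approximate an alternation $\om$ for which $\H_\om$ has pure point spectrum. Choose finitely many eigenvalues of $\H_\om$ carrying more than $\|f\|^2-1/k$ of the spectral measure of $f$. Apply Theorem~\ref{th1} to them with an arbitrarily small $\d$, and let $O$ be their open $g$-neighbourhood. Let $\om_L$ coincide with $\om$ for $|j|\leqslant L$ and with $\om(t)$ for $|j|>L$. For every $L$ the set $\ess(\H_{\om_L})=\ess(\H_{\om(t)})$ misses $O$. By the third part of Lemma~\ref{lm71},
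\[
\liminf_{L\to\infty}\|P_O(\H_{\om_L})f\|^2\geqslant\|P_O(\H_\om)f\|^2>\|f\|^2-\frac1k.
\]
So $\om_L\in\mathcal O_{f,k}$ for large $L$, and $\om_L$ is within $\d$ of $\om$.

We intersect the sets $\mathcal O_{f,k}$ over all $k$ and over a countable dense set of functions $f$. On this dense $G_\d$ set the spectral projector of $\ess(\H_\om)$ vanishes. Hence the eigenfunctions of the discrete spectrum form a basis. Finally, the operators $e^{\iu\zeta x_1}\H_\om e^{-\iu\zeta x_1}$ form an analytic family, defined by sectorial forms on a fixed domain. By the Combes--Thomas argument \cite[Sec.~XIII.11]{RS}, the eigenfunctions of isolated eigenvalues of finite multiplicity decay exponentially.
\end{proof}

\end{document}
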